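# Sharp learning rates for gradient descent with dropout in the linear model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clara, Langer and Schmidt-Hieber proved that the second moments of gradient descent with dropout converge when the learning rate is small enough. Li, Schmidt-Hieber and Wu extended convergence to learning rates below $2/\|X^\top X\|$. We determine the critical learning rate explicitly for every design and every dropout probability, within a factor 3, or a factor 2 when the columns have equal norms. It involves the Hadamard square of the Gram matrix, and it can exceed $2/\|X^\top X\|$ by a factor of order $p^{-2}$, where $p$ is the retention probability. Below the critical value we prove the limit formula with the exact exponential rate. We also show that the same explicit quantity gives the order of the critical learning rate for every higher moment.

## 1. Setting and previous results

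Let $Y=X\beta_\star+\varepsilon$, where $\mathbb E\varepsilon=0$, $\operatorname{Cov}(\varepsilon)=I_n$, and $X\in\mathbb R^{n\times d}$ has nonzero columns $x_1,\dots,x_d$. Fix $p\in(0,1)$ and put $q=1-p$. A *mask* is a matrix $D=\operatorname{diag}(\eta_1,\dots,\eta_d)$ with independent $\operatorname{Ber}(p)$ entries. Gradient descent with dropout and learning rate $\alpha>0$ is
$$\beta_k=\beta_{k-1}+\alpha D_kX^\top(Y-XD_k\beta_{k-1}).$$
Here $\beta_0$ is square integrable, and $\beta_0$, $Y$ and the masks $D_1,D_2,\dots$ are independent.

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, $\odot$ for the entrywise product and $\preceq$ for the Loewner order. Put
$$K=X^\top X,\quad \Lambda=\|K\|,\quad \Delta=\operatorname{Diag}(K),\quad \bar K=K-\Delta,\quad K_p=pK+q\Delta,$$
$$H=DKD,\qquad G=I-\alpha H,\qquad R=DK_p-H=D\bar K(pI-D).$$
Then $\mathbb ER=0$ and
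$$M:=\mathbb EH=pK_p=p^2K+pq\Delta\succ0 .$$
Let $h=\lambda_{\min}(M)$ and $\gamma=\|I-\alpha M\|$.

The $\ell_2$-penalized estimator associated with dropout is $\tilde\beta=K_p^{-1}X^\top Y$. The error $Z_k=\beta_k-\tilde\beta$ satisfies
$$Z_k=G_kZ_{k-1}+\alpha R_k\tilde\beta, \tag{1}$$
where $G_k,R_k$ are built from $D_k$. Define $\mathcal S(A)=\mathbb E[GAG]$ on symmetric matrices, and
$$A_k=\mathbb E[Z_kZ_k^\top],\qquad B=\mathbb E[Z_0\tilde\beta^\top],\qquad \Sigma=\alpha^2(\mathrm{id}-\mathcal S)^{-1}\,\mathbb E[R\tilde\beta\tilde\beta^\top R^\top].$$

**The limit formula.** The main theorem of Clara, Langer and Schmidt-Hieber [1] ("Second Moment – Limit Formula") states that if $\alpha<\lambda_{\min}(K_p)/(3\Lambda^2)$, then for $k\ge1$
$$\max\{\|A_k-\Sigma\|,\ \|\operatorname{Cov}(Z_k)-\Sigma\|\}\le Ck\gamma^{k-1}, \tag{2}$$
where $C=\|A_0-\Sigma\|+6\|B\|+\|\mathbb EZ_0\|^2$.

**The best known range for dropout.** Li, Schmidt-Hieber and Wu [2, Theorem 1] proved geometric contraction in every $L^r$, $r>1$, and convergence to a stationary law, under the condition $\alpha<2/\Lambda$. Their method is one-step contraction of the Euclidean norm. For $r=2$ that method works exactly when $\alpha<2/\kappa$, where
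$$\kappa=\min\{c:\ \mathbb EH^2\preceq cM\}$$
is the analogue of the step-size constant of Bach and Moulines [3].

**General mean-square stability.** Put
$$L=\max_{A=A^\top\ne0}\frac{\mathbb E\operatorname{tr}(HAHA)}{\operatorname{tr}(AMA)},\qquad \alpha_*=\frac2L .$$
Défossez and Bach [4] introduced this threshold for least-mean-squares, together with the analogues of the contraction factors $\rho$ and $\theta$ below. Mulayoff and Michaeli [5] proved for minibatch SGD that it is the exact stability threshold and that second moments converge below it. These arguments carry over to dropout, and we do not claim the variational formula as new. It is an eigenvalue problem of dimension $d(d+1)/2$, and it does not show how $\alpha_*$ depends on $X$ and $p$. The simple criteria in [5, Proposition 9] are only necessary conditions.

## 2. Results

Define
$$\delta=\max_iK_{ii},\qquad \mu=\big\|\Delta^{-1/2}(K\odot K)\Delta^{-1/2}\big\|,\qquad \boxed{U=p^2\Lambda+pq\,\mu+\delta .}$$

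**Theorem 1 (critical learning rate).** For every design and every $p$,
$$\frac2U\le\alpha_*\le\frac6U .$$
If all columns have the same norm, then $\alpha_*\le4/U$. None of the constants $2,4,6$ can be improved.

Let $\rho$ be the spectral radius of $\mathcal S$, and let $\theta=\max\{\rho,\gamma\}$. Call the design *coupled* if no column is orthogonal to all the others. This is also the hypothesis of the variance lower bound in [1]. A column violating it contributes a separate scalar recursion to (1), with no additive noise.

**Theorem 2 (the limit formula in its full range).**

(a) If $\alpha<\alpha_*$, in particular if $\alpha<2/U$, then $\gamma<1$, $\rho\le1-\alpha(2-\alpha L)h<1$, and
$$\|A_k-\Sigma\|_F\le\rho^k\|A_0-\Sigma\|_F+4\alpha^2\kappa\|M\|_F\|B\|\sum_{j=0}^{k-1}\rho^{k-1-j}\gamma^j . \tag{3}$$
Both $A_k-\Sigma$ and $\operatorname{Cov}(Z_k)-\Sigma$ are $O(\theta^k)$, except possibly at one value $\alpha_\dagger\in[\alpha_*/2,\alpha_*)$, where they are $O(k\theta^k)$. For $\alpha\le\alpha_*/2$ we have $\theta=1-\alpha h$.

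(b) Suppose the design is coupled, $K$ is invertible and $\alpha<\alpha_*$. Then there are $\beta_\star$ and a deterministic $\beta_0$ for which neither difference is $o(\theta^k)$.

(c) Suppose the design is coupled and $\alpha\ge\alpha_*$. Then $\rho\ge1$, and there is $c>0$ such that for every initialization
$$\operatorname{tr}\operatorname{Cov}(Z_k)\ge c\sum_{j=0}^{k-1}\rho^j\longrightarrow\infty .$$

The next theorem keeps the norm and the constant of (2), removes the factor $k$, and enlarges the range of $\alpha$ to the optimal order.

**Theorem 3 (dimension-free form).** We have $\|K_p\|\le\kappa\le\min\{\Lambda,2\|K_p\|\}$. If $\alpha\kappa<1$, then
$$\|A_k-\Sigma\|\le\Big(\|A_0-\Sigma\|+\frac{4\alpha\kappa}{1-\alpha\kappa}\|B\|\Big)\gamma^k .$$
If $\alpha\le3/(5\kappa)$, then (2) holds with $C\gamma^k$ in place of $Ck\gamma^{k-1}$. Conversely, if $\alpha>2/\kappa$, then (2) fails for some initialization.

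Since $\lambda_{\min}(K_p)/(3\Lambda^2)\le1/(3\Lambda)\le1/(3\kappa)$, Theorem 3 contains the theorem of [1].

Let $\Pi_k=G_k\cdots G_1$. Two runs with the same masks and initial difference $z$ differ by $\Pi_kz$ at time $k$. Call $\alpha$ *$r$-stable* if $\mathbb E\|\Pi_k\|^r\to0$.

**Theorem 4 (higher moments).** Let $r\ge2$ be even and $\alpha\le\frac1{4(r-1)U}$. Then
$$(\mathbb E\|\Pi_kz\|^r)^{1/r}\le d^{1/4}(1-\alpha h/3)^k\|z\|\qquad(z\in\mathbb R^d). \tag{4}$$
If also $Y,\beta_0\in L^r$, there is $Z_\infty\in L^r$, whose law does not depend on $\beta_0$, such that the Wasserstein distance between the laws satisfies
$$W_r(Z_k,Z_\infty)\le d^{1/4}(1-\alpha h/3)^k\big(\|Z_0\|_{L^r}+\|Z_\infty\|_{L^r}\big).$$
No $\alpha\ge6/U$ is $r$-stable. The dependence on $r$ is optimal up to a logarithm: for each $r$ there are $X$ and $p$ for which $r$-stability forces $\alpha U=O(r^{-1}\log r)$.

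By monotonicity of $L^r$ norms, the critical learning rate therefore has order $1/U$ for each fixed real $r\ge2$, uniformly in $n$, $d$, $X$ and $p$.

**Size of the improvement.** We always have $2/\Lambda\le2/\kappa\le\alpha_*\le2/(p^2\Lambda)$. The largest possible gain occurs for simple designs. For $K=(1-\epsilon)I+\epsilon\mathbf 1\mathbf 1^\top$,
$$\Lambda=1+(d-1)\epsilon,\qquad \mu=1+(d-1)\epsilon^2,\qquad\delta=1. \tag{5}$$
With $\epsilon=p\le1/2$ and $d\ge p^{-3}$, the admissible learning rates have the following orders.

| Result | Order of the largest $\alpha$ |
|---|---|
| Clara, Langer and Schmidt-Hieber [1] | $1/(p^2d^2)$ |
| Li, Schmidt-Hieber and Wu [2] | $1/(pd)$ |
| Theorem 3, and the limit of one-step Euclidean contraction | $1/(p^2d)$ |
| Theorems 1 and 2, and Theorem 4 for fixed $r$ (optimal) | $1/(p^3d)$ |

## 3. Preliminaries

**Two Gram bounds.** Let $u_i=x_i/\|x_i\|$. The vectors $x_i$ have Gram matrix $K$. The vectors $u_i\otimes x_i$ have Gram matrix $\Delta^{-1/2}(K\odot K)\Delta^{-1/2}$. Hence, for vectors $y_i$ in any Euclidean space,
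$$\Big\|\sum_iy_i\otimes x_i\Big\|^2\le\Lambda\sum_i\|y_i\|^2,\qquad \Big\|\sum_iy_i\otimes u_i\otimes x_i\Big\|^2\le\mu\sum_i\|y_i\|^2. \tag{6}$$

**Functions of the mask.** The functions $\chi_J=\prod_{i\in J}\frac{\eta_i-p}{\sqrt{pq}}$, for $J\subseteq\{1,\dots,d\}$, form an orthonormal basis. For a vector-valued $f=\sum_J\hat f(J)\chi_J$, the Efron–Stein inequality [6] reads
$$\mathbb E\|f-\mathbb Ef\|^2\le pq\sum_i\mathbb E\big\|f|_{\eta_i=1}-f|_{\eta_i=0}\big\|^2. \tag{7}$$
Indeed, the two sides equal $\sum_{J\ne\emptyset}\|\hat f(J)\|^2$ and $\sum_J|J|\,\|\hat f(J)\|^2$.

**Positive maps.** The next lemma is known; see [5, Theorem 14].

**Lemma 5.** Let $\Xi$ be a bounded random symmetric matrix, and let $\Phi(A)=\mathbb E[\Xi A\Xi]$ act on symmetric matrices with the Frobenius inner product. Then $\Phi$ is self-adjoint and preserves $\preceq$. Its norm equals its largest eigenvalue, which has a positive semidefinite eigenvector.

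*Proof.* The first two assertions are immediate. Write $A=A_+-A_-$ in positive and negative parts, and put $|A|=A_++A_-$. The four numbers $\langle A_\pm,\Phi A_\pm\rangle$ and $\langle A_\pm,\Phi A_\mp\rangle$ are nonnegative. So $|\langle A,\Phi A\rangle|\le\langle|A|,\Phi|A|\rangle$. Since $A$ and $|A|$ have the same Frobenius norm, the Rayleigh principle gives the claim. ∎

Fix $P\succeq0$ with $\|P\|=1$ and $\mathcal S(P)=\rho P$. By Lemma 5,
$$\frac{\rho-1}\alpha=\phi(\alpha):=\max_{A=A^\top,\ \|A\|_F=1}\big[\alpha\,\mathbb E\operatorname{tr}(HAHA)-2\operatorname{tr}(AMA)\big]. \tag{8}$$
Thus $\rho-1$ has the sign of $\alpha-\alpha_*$, and $\phi(\alpha)\le-(2-\alpha L)h$ for $\alpha\le\alpha_*$.

Also $\mathbb E\|\Pi_k\|_F^2=\operatorname{tr}\mathcal S^k(I)$. This is at most $d\rho^k$ and at least $\langle P,\mathcal S^k(I)\rangle\ge\rho^k$. So $\alpha$ is 2-stable if and only if $\alpha<\alpha_*$.

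## 4. Proof of Theorem 1

**The bound $L\le U$.** Fix a symmetric $A$ and put $F=XDADX^\top$, so that $\operatorname{tr}(HAHA)=\|F\|_F^2$. Write
$$N:=\operatorname{tr}(AMA)=\mathbb E\|XDA\|_F^2=N_1+N_2,$$
where $N_1=p^2\|XA\|_F^2$ and $N_2=pq\operatorname{tr}(A\Delta A)\ge pq\sum_iK_{ii}A_{ii}^2$. We bound the mean and the variance of $F$ separately.

The mean is
$$\mathbb EF=p^2XAX^\top+pq\sum_iA_{ii}x_ix_i^\top .$$
The first term has Frobenius norm at most $\sqrt{p^2\Lambda N_1}$. By (6) with the scalars $y_i=A_{ii}\|x_i\|$, the second has Frobenius norm at most $\sqrt{pq\mu N_2}$. Cauchy–Schwarz gives
$$\|\mathbb EF\|_F^2\le(p^2\Lambda+pq\mu)N .$$

For the variance, let $w_i^1$ and $w_i^0$ be the values of $XDAe_i$ at $\eta_i=1$ and $\eta_i=0$. Then $w_i^1=w_i^0+A_{ii}x_i$, and
$$F|_{\eta_i=1}-F|_{\eta_i=0}=x_i(w_i^1)^\top+w_i^0x_i^\top .$$
Using (7) and the elementary inequality $pq(a+b)^2\le pa^2+qb^2$, we obtain
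$$\mathbb E\|F-\mathbb EF\|_F^2\le\delta\sum_i\mathbb E\big[p\|w_i^1\|^2+q\|w_i^0\|^2\big]=\delta\,\mathbb E\|XDA\|_F^2=\delta N .$$
Adding the two estimates gives $\mathbb E\|F\|_F^2\le UN$.

**Lower bounds on $L$.** Take $A=vv^\top$ with $v$ a unit top eigenvector of $M$, as in [5]. Jensen's inequality gives
$$L\ge\frac{\mathbb E(v^\top Hv)^2}{v^\top Mv}\ge\|M\|\ge p^2\Lambda .$$
For $A=\operatorname{diag}(a)$ we have
$$\mathbb E\operatorname{tr}(HAHA)=p^2a^\top(K\odot K)a+pq\,a^\top\Delta^2a,\qquad \operatorname{tr}(AMA)=p\,a^\top\Delta a .$$
Maximizing over $a$ gives
$$L\ge b:=\big\|p\,\Delta^{-1/2}(K\odot K)\Delta^{-1/2}+q\Delta\big\|\ge\max\{p\mu,\delta\},$$
where $b\ge\delta$ holds because the matrix has diagonal $\Delta$. Hence $3L\ge U$.

If $\Delta=\delta I$, then, since $\mu\ge\delta$,
$$2L\ge\|M\|+b=p^2\Lambda+pq\delta+p\mu+q\delta=U+p^2(\mu-\delta)\ge U .$$

**Optimality of the constants.** For block-diagonal $K$, each of $\Lambda,\mu,\delta$ is the maximum of its values over the blocks. The same holds for $L$, because $\alpha$ is 2-stable exactly when it is 2-stable for each block.

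Let $p=1/m$ with $m\to\infty$. Using (5), consider the following blocks.

| Block | $p^2\Lambda$ | $pq\mu$ | $\delta$ |
|---|---|---|---|
| I: $\epsilon=1$, size $m^2$ | $1$ | $m-1$ | $1$ |
| II: $\epsilon=m^{-2}$, size $m^5$ | $\sim m$ | $\sim1$ | $1$ |
| III: the $1\times1$ matrix $(m)$ | $1/m$ | $q$ | $m$ |

Each block has $L\le U\sim m$. Block I has $L\ge p\mu=m$, so $L/U\to1$ for it. The direct sum of I and II has unit diagonal and $U\sim2m$. The direct sum of all three has $U\sim3m$. Both sums have $L\sim m$. ∎

## 5. Proofs of Theorems 2 and 3

### 5.1 The second-moment recursion

Put $\Omega=\operatorname{Diag}(\bar K^2)$. The design is coupled exactly when $\Omega\succ0$.

**Lemma 6.** The following hold:

1. $\mathbb E[HR]=-p^2q\,\Omega$ and $\mathbb EH^2=pK_p^2+p^2q\,\Omega$;
2. $\max\{L,\|K_p\|\}\le\kappa\le\min\{\Lambda,2\|K_p\|\}$;
3. $\mathbb E[RR^\top]\preceq4\kappa M$.

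*Proof.* Since $(Rv)_i=\eta_i\sum_{j\ne i}K_{ij}(p-\eta_j)v_j$, independence gives $\mathbb E[R^\top R]=p^2q\Omega$. Since $DR=R$, we have $\mathbb E[K_pDR]=0$. Part 1 now follows from $H=DK_p-R=K_pD-R^\top$.

Part 1 gives $\kappa\ge\|K_p\|\ge\max\{p\Lambda,\delta\}$. Next, $\Omega\preceq\operatorname{Diag}(K^2)\preceq\Lambda\Delta$ and $pq\Delta\preceq M$. So $\kappa\le\|K_p\|+p\Lambda\le2\|K_p\|$. The bound $\kappa\le\Lambda$ follows from $H^2\preceq\Lambda H$. The bound $L\le\kappa$ follows from $\operatorname{tr}(HAHA)\le\operatorname{tr}(AH^2A)$.

For part 3, note that $(R^\top u)_j=(p-\eta_j)(\bar KDu)_j$, and the second factor does not depend on $\eta_j$. Therefore
$$\mathbb E[RR^\top]=pq\,\mathbb E[D\bar K^2D]=pq\,(p^2\bar K^2+pq\,\Omega).$$
Since $p^2\bar K^2=(K_p-\Delta)^2\preceq2K_p^2+2\Delta^2$, this is at most $2\mathbb EH^2+2\delta M\preceq4\kappa M$. ∎

Let $\alpha<\alpha_*$. By (1), $B_j:=\mathbb E[Z_j\tilde\beta^\top]=(I-\alpha M)^jB$. Expanding $Z_{j+1}Z_{j+1}^\top$ and using $\mathbb ER=0$ gives the recursion of [1]:
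$$A_{j+1}-\Sigma=\mathcal S(A_j-\Sigma)+T_j,\qquad T_j=-\alpha^2\,\mathbb E[HB_jR^\top+RB_j^\top H]. \tag{9}$$
Consequently
$$A_k-\Sigma=\mathcal S^k(A_0-\Sigma)+\sum_{j=0}^{k-1}\mathcal S^{k-1-j}(T_j). \tag{10}$$

We bound the remainder in the Loewner order. By Cauchy–Schwarz,
$$|u^\top T_ju|\le2\alpha^2\|B_j\|\big(\mathbb E\|Hu\|^2\,\mathbb E\|R^\top u\|^2\big)^{1/2}.$$
Lemma 6 then yields
$$\pm T_j\preceq4\alpha^2\kappa\|B\|\gamma^jM. \tag{11}$$
Finally, $\mathbb EZ_k=(I-\alpha M)^k\,\mathbb EZ_0$, so
$$\|A_k-\operatorname{Cov}(Z_k)\|\le\gamma^{2k}\|\mathbb EZ_0\|^2. \tag{12}$$

### 5.2 Proof of Theorem 3

The bounds on $\kappa$ are in Lemma 6. Let $\alpha\kappa<1$. Then $\alpha<\alpha_*$ and $\gamma=1-\alpha h$, and
$$\mathcal S(I)=I-2\alpha M+\alpha^2\mathbb EH^2\preceq\gamma I-\alpha(1-\alpha\kappa)M. \tag{13}$$
In particular $\mathcal S^k(I)\preceq\gamma^kI$. Since $\mathcal S$ preserves order, the first term of (10) has norm at most $\gamma^k\|A_0-\Sigma\|$.

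Apply $\gamma^j\mathcal S^{k-1-j}$ to (13) and sum over $j$. The sum telescopes:
$$\alpha(1-\alpha\kappa)\sum_{j=0}^{k-1}\gamma^j\mathcal S^{k-1-j}(M)\preceq\gamma^kI-\mathcal S^k(I)\preceq\gamma^kI .$$
By (11), the sum in (10) therefore has norm at most $\frac{4\alpha\kappa}{1-\alpha\kappa}\|B\|\gamma^k$. This proves the stated inequality. If $\alpha\kappa\le3/5$, the coefficient of $\|B\|$ is at most 6, and (12) handles the covariance.

For the converse, take $\beta_0\sim N(0,tI)$ and let $t\to\infty$. With any fixed matrix in the role of $\Sigma$, we have $C=t+O(1)$ and $\|A_1-\Sigma\|=t\|\mathcal S(I)\|+O(1)$. So (2) at $k=1$ forces $\mathcal S(I)\preceq I$, which is equivalent to $\alpha\kappa\le2$. ∎

### 5.3 Proof of Theorem 2(a)

The bound on $\rho$ follows from (8). Since $\|M\|\le L$, we have $\gamma<1$. If $\alpha L\le1$, then $\gamma=1-\alpha h\ge\rho$.

If $\pm T\preceq V$, then $\operatorname{tr}((V-T)(V+T))\ge0$, so $\|T\|_F\le\|V\|_F$. Hence (10), (11) and Lemma 5 give (3). The right side of (3) is always $O(k\theta^k)$, and it is $O(\theta^k)$ when $\rho\ne\gamma$.

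The function $\phi$ in (8) is convex, with $\phi(0)=-2h$ and $\phi(\alpha_*)=0$. It therefore takes the value $-h$ at exactly one point $\alpha_\dagger$, and $\alpha_\dagger\in[\alpha_*/2,\alpha_*)$. This is the only learning rate with $\rho=1-\alpha h$.

It remains to treat the case $\rho=\gamma$ and $\alpha\ne\alpha_\dagger$. The eigenvalues of $I-\alpha M$ then lie in $[-\theta,\theta)$. The eigenvalues of $\mathcal S$ lie in $(-\theta,\theta]$: Lemma 5 with $\Xi=G\,\mathbf 1_{\{D\ne0\}}$ shows that $\mathcal S-q^d\,\mathrm{id}$ has norm $\rho-q^d$.

Expanding in eigenbases, the sum in (10) is a fixed linear combination of sums $\sum_{j<k}s^{k-1-j}\lambda^j$. Here $s$ is an eigenvalue of $\mathcal S$ and $\lambda$ is an eigenvalue of $I-\alpha M$. If $s\ne\lambda$, the sum is $(s^k-\lambda^k)/(s-\lambda)$. If $s=\lambda$, it is $ks^{k-1}$ with $|s|<\theta$. Both are $O(\theta^k)$. The covariance statements follow from (12). ∎

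### 5.4 Proof of Theorem 2(b)

Let $v$ be a unit eigenvector of $I-\alpha M$ with eigenvalue $\lambda$, where $|\lambda|=\gamma$. Choose $\beta_\star=K^{-1}K_pv$, so that $\mathbb E\tilde\beta=v$. A superscript $(u)$ refers to the initialization $\beta_0=u$. Suppose that $A_k^{(u)}-\Sigma=o(\theta^k)$ for every $u\in\mathbb R^d$.

If $\theta=\rho$, use the identity
$$A_k^{(u)}+A_k^{(-u)}-2A_k^{(0)}=2\mathcal S^k(uu^\top).$$
Its inner product with $P$ is $2\rho^ku^\top Pu$. This is not $o(\rho^k)$ for $u\notin\ker P$, a contradiction.

If $\theta=\gamma$, then (9) gives $T_k^{(u)}=o(\gamma^k)$ for every $u$. But $B^{(v)}-B^{(0)}=vv^\top$, so by Lemma 6
$$\operatorname{tr}\big(T_k^{(v)}-T_k^{(0)}\big)=-2\alpha^2\lambda^k\,v^\top\mathbb E[HR]v=2\alpha^2p^2q\,\lambda^k\,v^\top\Omega v .$$
Since $\Omega\succ0$, this is again a contradiction.

The conclusion passes to the covariance by (12), because $\gamma^{2k}=o(\theta^k)$. ∎

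### 5.5 Proof of Theorem 2(c)

By (8), $\rho\ge1$. We first describe $\ker P$. If $u\in\ker P$, then
$$0=\rho\,u^\top Pu=\mathbb E[(Gu)^\top P(Gu)].$$
Every mask has positive probability, so $\ker P$ is invariant under every matrix $DKD$. Masks retaining one coordinate show that $\ker P$ is spanned by coordinate vectors. Masks retaining two coordinates show that $e_i\in\ker P$ and $K_{ij}\ne0$ imply $e_j\in\ker P$.

Let $J=\{i:e_i\notin\ker P\}$. Then $J$ is nonempty, $P$ is positive definite on $\mathbb R^J$ and zero elsewhere, and $K_{ij}=0$ for $i\in J$, $j\notin J$.

Put $y=X^\top Y$, $m_k=\mathbb E[\beta_k\mid\beta_0,Y]$ and $V_k=\mathbb E[(\beta_k-m_k)(\beta_k-m_k)^\top]$. The law of total variance gives $\operatorname{Cov}(Z_k)\succeq V_k$. Moreover,
$$\beta_k-m_k=G_k(\beta_{k-1}-m_{k-1})+\alpha\,\nu_{D_k}(y,m_{k-1}),$$
where $\nu_D(y,m)=(D-pI)y-(H-M)m$. The two terms are uncorrelated, since $\beta_{k-1}-m_{k-1}$ is centered given $(\beta_0,Y,D_k)$. Hence
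$$\langle P,V_k\rangle=\rho\langle P,V_{k-1}\rangle+\alpha^2\,\mathbb E\Psi(y,m_{k-1}),\qquad \Psi(y,m)=\mathbb E_D[\nu_D^\top P\nu_D]. \tag{14}$$

The quadratic form $\Psi$ depends only on $(y_J,m_J)$. We claim that it is positive definite in these variables. If $\Psi(y,m)=0$, then $(Dy-Hm)_J$ is the same for every mask. Taking $D=0$ shows that it is zero. For $i\in J$, the mask retaining only $i$ gives $y_i=K_{ii}m_i$. For distinct $i,j\in J$, the mask retaining $i$ and $j$ then gives $K_{ij}m_j=0$. The design is coupled, so $m_J=0$, and hence $y_J=0$. This proves the claim.

It follows that $\mathbb E\Psi(y,m_{k-1})\ge c'\,\mathbb E\|y_J\|^2\ge c'\sum_{i\in J}K_{ii}$, with $c'>0$ independent of $k$ and $\beta_0$. Iterate (14) from $V_0=0$ and use $\operatorname{tr}V_k\ge\langle P,V_k\rangle$. ∎

## 6. Proof of Theorem 4

Higher moments are governed by expected tensor powers, as in Ma and Ying [7]. The new ingredient is the following inequality. The trivial version of it has $\Lambda$ in place of $(2j+1)U$.

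**Lemma 7.** For every $j\ge1$,
$$\mathbb EH^{\otimes(j+1)}\preceq(2j+1)\,U\,\big(\mathbb EH^{\otimes j}\big)\otimes I .$$

*Proof.* Write a tensor of order $j+1$ as $\sum_i\tau_i\otimes e_i$, and put $F_i=(XD)^{\otimes j}\tau_i$. We must show that
$$\mathbb E\Big\|\sum_i\eta_iF_i\otimes x_i\Big\|^2\le(2j+1)UN,\qquad N:=\sum_i\mathbb E\|F_i\|^2 . \tag{15}$$
Let $F_i^1$ and $F_i^0$ be the values of $F_i$ at $\eta_i=1$ and $\eta_i=0$. Put $\bar F_i=pF_i^1+qF_i^0$ and $F_i'=F_i^1-F_i^0$. Then $N=N_1+N_2$, where
$$N_1=\sum_i\mathbb E\|\bar F_i\|^2,\qquad N_2=pq\sum_i\mathbb E\|F_i'\|^2 .$$
We estimate the three terms of the decomposition
$$\eta_iF_i=p\bar F_i+pqF_i'+(\eta_i-p)F_i^1 .$$

*First term.* By (6), $\mathbb E\|p\sum_i\bar F_i\otimes x_i\|^2\le p^2\Lambda N_1$.

*Second term.* Let $Q_i=I_n-u_iu_i^\top$. The matrix $Q_iXD$ does not depend on $\eta_i$, so $Q_i^{\otimes j}F_i'=0$. Now
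$$I-Q_i^{\otimes j}=\sum_{t=1}^jQ_i^{\otimes(t-1)}\otimes u_iu_i^\top\otimes I^{\otimes(j-t)}$$
is a sum of mutually orthogonal projections. Hence $F_i'=\sum_{t=1}^jF_{i,t}$ is an orthogonal sum in which $F_{i,t}$ has $u_i$ as its $t$-th tensor factor. For each fixed $t$, the second bound in (6), after permuting tensor factors, gives
$$\Big\|\sum_iF_{i,t}\otimes x_i\Big\|^2\le\mu\sum_i\|F_{i,t}\|^2 .$$
Cauchy–Schwarz over $t$ yields $\mathbb E\|pq\sum_iF_i'\otimes x_i\|^2\le j\,pq\mu N_2$.

*Third term.* Let $g_i=(\eta_i-p)F_i^1\otimes x_i$. The tensor $F_i^1$ is a polynomial of degree at most $j$ in the variables $\eta_l$, $l\ne i$. So $\hat g_i(J)=0$ unless $i\in J$ and $|J|\le j+1$. At most $j+1$ indices $i$ therefore contribute to any one coefficient of $\sum_ig_i$. By Parseval and Cauchy–Schwarz,
$$\mathbb E\Big\|\sum_ig_i\Big\|^2\le(j+1)\sum_ipq\,K_{ii}\,\mathbb E\|F_i^1\|^2\le(j+1)\delta N .$$

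By the triangle inequality in $L^2$, the square root of the left side of (15) is at most
$$\sqrt{p^2\Lambda N_1}+\sqrt{j\,pq\mu N_2}+\sqrt{(j+1)\delta N}.$$
Two applications of Cauchy–Schwarz bound this by
$$\Big(\sqrt{j(U-\delta)}+\sqrt{(j+1)\delta}\Big)\sqrt N\le\sqrt{(2j+1)UN}. \qquad ∎$$

**Proof of (4).** Iterating Lemma 7 and using $3\cdot5\cdots(2j-1)\le2^{j-1}j!$ gives
$$\mathbb EH^{\otimes j}\preceq j!\,(2U)^{j-1}\,M\otimes I^{\otimes(j-1)} .$$
By symmetry, $M$ may be placed in any of the $j$ positions.

On $(\mathbb R^d)^{\otimes r}$, let $H^{[J]}$ act as $H$ in the positions $J\subseteq\{1,\dots,r\}$ and as $I$ elsewhere. Let $M^{[t]}=\mathbb EH^{[\{t\}]}$. Averaging over the position of $M$ gives, for $|J|=j\ge1$,
$$0\preceq\mathbb EH^{[J]}\preceq(j-1)!\,(2U)^{j-1}\sum_{t\in J}M^{[t]} .$$

Expand $\mathcal G:=\mathbb EG^{\otimes r}=\sum_J(-\alpha)^{|J|}\mathbb EH^{[J]}$. The terms with odd $|J|\ge3$ are negative semidefinite, and we discard them. Each $t$ lies in $\binom{r-1}{j-1}\le(r-1)^{j-1}/(j-1)!$ sets of size $j$. With $x=2(r-1)\alpha U\le1/2$, we obtain
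$$\mathcal G\preceq I-\alpha\Big(1-\sum_{j=2,4,\dots}x^{j-1}\Big)\sum_{t=1}^rM^{[t]}\preceq\Big(1-\frac{r\alpha h}3\Big)I\preceq\Big(1-\frac{\alpha h}3\Big)^rI .$$

Identify tensors of order $r$ with matrices of size $d^{r/2}$. Then $\mathcal G(A)=\mathbb E[G^{\otimes r/2}AG^{\otimes r/2}]$. By Lemma 5, its norm on symmetric matrices is at most $(1-\alpha h/3)^r$. Therefore
$$\mathbb E\|\Pi_kz\|^r=\operatorname{tr}\mathcal G^k\big((zz^\top)^{\otimes r/2}\big)\le d^{r/4}(1-\alpha h/3)^{rk}\|z\|^r,$$
which is (4).

**The limit law.** We use backward iteration [8]. By (4), the series
$$Z_\infty=\alpha\sum_{j\ge1}G_1\cdots G_{j-1}R_j\tilde\beta$$
converges in $L^r$. Reversing the first $k$ masks in (1) shows that $Z_k$ has the law of
$$Z_k'=G_1\cdots G_kZ_0+\alpha\sum_{j=1}^kG_1\cdots G_{j-1}R_j\tilde\beta .$$
We have $Z_k'-Z_\infty=G_1\cdots G_k(Z_0-Z_{\infty,k})$, where $Z_{\infty,k}$ is the same series built from $D_{k+1},D_{k+2},\dots$. It has the law of $Z_\infty$, and the pair $(Z_0,Z_{\infty,k})$ is independent of $D_1,\dots,D_k$. Applying (4) conditionally on this pair gives the Wasserstein bound.

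**Optimality.** An $r$-stable learning rate is 2-stable, so it satisfies $\alpha<\alpha_*\le6/U$.

The event $D_1=\dots=D_k=I$ gives $\mathbb E\|\Pi_k\|^r\ge(p^d|1-\alpha\Lambda|^r)^k$. So $r$-stability requires
$$\alpha\Lambda<1+p^{-d/r}. \tag{16}$$
Take $d=\lfloor r/\log r\rfloor$, $K=\mathbf 1\mathbf 1^\top$ and $p=1/d$. Then $\Lambda=d$, $U=2$ and $p^{-d/r}\le e$. Hence $\alpha U<2(1+e)/d=O(r^{-1}\log r)$. ∎

**Remark.** By (16), no $\alpha>2/\Lambda$ is $r$-stable for all $r$ at once. The condition of [2] is therefore the right one in the limit $r\to\infty$. For fixed even $r$, Theorem 4 goes beyond it whenever $8(r-1)U<\Lambda$. We do not close the logarithmic gap in $r$, and we do not determine the critical learning rate for moments of order below 2.
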